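\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,url}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\load}{\mathrm{load}}

\title{Cache-Oblivious Tree Layout without Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Alstrup, Bender, Demaine, Farach-Colton, Rauhe, and Thorup showed that
  the $N$ nodes of any tree can be ordered, in $O(N \lg N)$ time, so that
  a search for a leaf drawn from a given distribution reads an expected
  number of blocks within a constant factor of optimal, for all block
  sizes at once.  Their proof goes through an approximate dynamic program
  for known block size.  We give a short, self-contained proof in which a
  single threshold test takes the place of the dynamic program: walk down
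  the tree adding up reciprocals of relative probabilities, and open a
  new block whenever the sum reaches the block size.  Linearity of
  expectation shows both that the blocks fit and that they cost at most
  twice the optimum.  One loop of stable sorts then combines the block
  sizes.  The same loop accepts any approximation algorithm for known
  block size, for either the expected or the maximum cost.
\end{abstract}

\section{Introduction}

A B-tree makes good use of memory blocks because its shape is designed
around them.  The shape of a trie, a suffix tree, or a quadtree is
dictated by the data.  Such a tree may be far from balanced, and some of
its leaves may be requested much more often than others.

\paragraph{Fixed Tree Topology.}
For these trees, the only freedom is where to put the nodes.  Given a
block size $B$ and a distribution on the leaves, we want a search from the
root to a random leaf to touch few blocks on average.  Gil and
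Itai~\cite{GI99} solved this problem exactly by dynamic programming; their
algorithm takes $O(NB^2)$ time on $N$ nodes, as analyzed in~\cite{ABD02}.

\paragraph{Cache-Oblivious Layouts.}
A machine with several memory levels has several block sizes, so we would
like one arrangement that is good for all of them, in the spirit of
cache-oblivious algorithms~\cite{FLPR99}.  The main theorem of Alstrup et
al.~\cite[Theorem~4]{ABD02} says that such an arrangement exists, with only
a constant-factor loss at every~$B$.  It can be assembled from $O(\lg N)$
runs of any constant-factor approximation for known~$B$, and it can be
found in $O(N \lg N)$ time overall.

Their proof has two parts.  The longer part is a linear-time algorithm for
known~$B$.  It starts from Gil and Itai's convexity lemma and dynamic
program, makes the tree binary, trims small subtrees, contracts paths,
and discards most subproblems at light children, bounding the accumulated
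error by an entropy estimate.  The obvious shortcuts fail: the same paper
shows that two natural greedy rules can lose a factor of
$\Omega(\lg B/\lg\lg B)$.  The other part, Split-and-Refine, uses a
smoothness property of the optimum to select block sizes whose costs grow
geometrically, and overlays the corresponding layouts.

\paragraph{Our Results.}
We prove the whole theorem again, with both parts simplified.
\begin{enumerate}
\item For known $B$, a greedy rule that makes one pass down the tree is
  within a factor of $2$ of optimal (Lemma~\ref{greedy}).  The proof is
  two applications of one identity, and it replaces everything in the
  first part above, including the convexity lemma.  This is our main
  contribution.
\item To combine block sizes, we scan them from small to large and stably
  sort the nodes whenever the cost has halved (Lemma~\ref{sorting}).  The
  analysis assumes nothing about how the costs vary with~$B$, so it
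  applies directly to approximate layouts.
\end{enumerate}
Together these give a factor of $24$ in $O(N\lg N)$ time
(Theorem~\ref{main}), with no appeal to any outside result.  We also
recover the black-box form of the theorem and its counterpart
\cite[Theorem~5]{ABD02} for maximum cost (Theorem~\ref{blackbox}).  Given
optimal layouts with connected blocks, our factor is $12$, where the
analysis in~\cite{ABD02} gives~$16$.

For known $B$, the dynamic program of~\cite{ABD02} has an additive error of
only $1+\delta$.  That is a separate result, which the cache-oblivious
theorem does not need and which we do not reprove.

\paragraph{Related Work.}
The idea of choosing layouts with geometrically spaced costs and
radix-sorting the nodes by their block labels is that of
Split-and-Refine~\cite{ABD02}.  Our loop is a streamlined form of it, and
both are instances of the doubling method surveyed by Chrobak and
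Kenyon-Mathieu~\cite{CK06}.

The closest precedent for our greedy rule is due to Demaine, Iacono, and
Langerman~\cite[Section~2.2]{DIL15}, who divide the free space of a block
between the children of a node in proportion to their subtree sizes.
Unrolled, their recursion is our test with sizes in place of probabilities,
up to a rounding of the threshold.  They use it to obtain tight worst-case
bounds for binary trees in terms of $N$, $B$, and the length of the path.
What appears to be new here is that, with probabilities as weights, the rule
is within a factor of $2$ of the best layout of \emph{each} tree.  The
identity behind our analysis is the one behind Knuth's estimator for the
size of a backtrack tree~\cite{Knu75}.

Clark and Munro~\cite{CM96} minimize the maximum cost for known $B$ in
linear time; see also Gaven\v{c}iak and T\v{e}tek~\cite[Theorem~9]{GT18}.

\section{Basics}

The input is a rooted tree with $N \geq 2$ nodes of arbitrary degrees, and a
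probability distribution on its leaves.  Let $\pi$ be the set of nodes on
the path from the root to a random leaf, and let $p(x)=\Pr[x\in\pi]$.
Arithmetic on probabilities takes unit time, so one bottom-up pass computes
$p$ in $O(N)$ time.  By linearity of expectation, every function $f$ on the
nodes satisfies
\begin{equation}\label{identity}
  E\Bigl[\,\sum_{x\in\pi}\frac{f(x)}{p(x)}\Bigr]
  \;=\;\sum_{x:\,p(x)>0} f(x).
\end{equation}
Each node counts as its own ancestor.  When $r$ is an ancestor of $v$, we
write $(r,v]$ for the nodes on the path from $r$ to $v$ other than~$r$.

\paragraph{Layouts.}
A \emph{layout with block size $B$} partitions the nodes into blocks of at
most $B$ nodes each.  It is \emph{convex} if every block is connected.  Its
\emph{expected block cost}, or just \emph{cost}, is the expected number of
distinct blocks that $\pi$ meets.  Let $\opt(B)$ be the least cost of any
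such layout, convex or not.  A \emph{cache-oblivious layout} is an array
holding each node once.  Its cost at block size $B$ is that of the layout
obtained by cutting the array every $B$ cells.  Our bounds hold wherever
the first cut falls.

\paragraph{Entries.}
Given a layout, let $t(x)$ be the highest ancestor of $x$ in the same block
as~$x$.  The nodes of the form $t(x)$ are the \emph{entries} of the layout,
and $F$ denotes the set of entries.  The entries on a root-to-leaf path are
its first nodes in the blocks it meets.  So the root is an entry, $\pi$
meets exactly $|F\cap\pi|$ blocks, and the cost of the layout is
$\sum_{y\in F}p(y)$.

\paragraph{Cut Sets.}
A \emph{cut set} is a set $S$ of nodes containing the root.  The
\emph{head} of a node is its lowest ancestor in $S$, and the nodes with a
common head form a \emph{piece}.  We call $S$ \emph{$B$-fine} if every piece
has at most $B$ nodes.  The pieces then form a convex layout with block
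size $B$, whose cost is
\[
  \cost(S)\;=\;E\bigl[\,|S\cap\pi|\,\bigr]\;=\;\sum_{v\in S}p(v).
\]

\section{A Greedy Algorithm for Known Block Size}

The \emph{Load-Greedy} algorithm builds a cut set $S$ from the top down.
It places the root in $S$, along with all nodes of probability zero.  For
each other node $v$, it takes the head $r$ of the parent of $v$, and places
$v$ in $S$ exactly when
\[
  \load(r,v)\;:=\;\sum_{x\in(r,v]}\frac{p(r)}{p(x)}\;\geq\;B .
\]
Passing the head and the running sum from parent to child makes the total
time $O(N)$.

On a path, the rule cuts every $B$ nodes.  On a complete binary tree with
equally likely leaves, it takes as many full levels as fit in a block.  In
general, an unlikely node uses up more of the allowance, so a long and
rarely used branch cannot take over a block.

\begin{lemma}[Greedy Lemma]\label{greedy}
  The set $S$ built by Load-Greedy is $B$-fine, and
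  $\cost(S)\leq 2\,\opt(B)$.
\end{lemma}

\begin{proof}
  Nodes of probability zero form singleton pieces and almost surely
  avoid~$\pi$, so we may disregard them.

  \emph{Size.}  Let $C$ be a piece with head $r$.  Apply \eqref{identity}
  to the function that equals $p(r)$ on $C\setminus\{r\}$ and $0$
  elsewhere.  If $r\notin\pi$, the sum inside the expectation is~$0$.  If
  $r\in\pi$, it is $\load(r,z)<B$, where $z$ is the last node of $\pi$
  in~$C$.  Hence $p(r)\,(|C|-1)<p(r)\,B$, which gives $|C|\leq B$.

  \emph{Cost.}  Take $t$ and $F$ from an optimal layout, and set
  \[
    Q\;=\;\frac1B\sum_{x\in\pi}\frac{p(t(x))}{p(x)} .
  \]
  An entry equals $t(x)$ for at most $B$ nodes $x$, because they all lie
  in its block.  So \eqref{identity} gives
  \[
    E[Q]\;\leq\;\frac1B\sum_x p(t(x))\;\leq\;\sum_{y\in F}p(y)\;=\;\opt(B).
  \]
  Now let $r$ and $v$ be consecutive nodes of $S$ along $\pi$, so that
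  $\load(r,v)\geq B$.  Suppose that the stretch $(r,v]$ contains no entry.
  Then for each $x\in(r,v]$ the entry $t(x)$ is an ancestor of $r$, so
  $p(t(x))\geq p(r)$.  The stretch therefore contributes at least
  $\load(r,v)/B\geq1$ to~$Q$.

  Thus each of the $|S\cap\pi|-1$ stretches contains an entry or
  contributes at least $1$ to~$Q$.  The stretches are disjoint, and the
  root is an entry that belongs to none of them, so
  \[
    |S\cap\pi|\;\leq\;|F\cap\pi|+Q .
  \]
  Taking expectations yields $\cost(S)\leq2\,\opt(B)$.
\end{proof}

\section{Cache-Oblivious Layout}

We now turn layouts for individual block sizes into one array that serves
them all.  The following two statements together give all the guarantees of
Theorems~4 and~5 of~\cite{ABD02}.

\begin{theorem}\label{main}
  In $O(N\lg N)$ time we can compute a cache-oblivious layout whose
  expected block cost is at most $24\,\opt(B)$ for every block size~$B$.
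\end{theorem}

The \emph{maximum block cost} of a layout is the largest number of blocks
met by any root-to-leaf path.

\begin{theorem}\label{blackbox}
  Fix either the expected or the maximum block cost as the objective.
  Suppose that a black box, given $B$, finds a layout within a factor
  $\alpha$ of optimal in time $T(N,B)=\Omega(N)$.  Then in time
  $O\bigl(\sum_{l=0}^{\lceil\lg N\rceil}T(N,2^l)\bigr)$ we can compute a
  cache-oblivious layout that is within a factor $24\alpha$ of optimal for
  every~$B$.  If the black box returns convex layouts, the factor
  is~$12\alpha$.
\end{theorem}

When $B>N$, any array of the nodes overlaps at most two blocks and both
guarantees are immediate.  We assume $B\leq N$ from here on.

\subsection{Halve-and-Sort Algorithm}

For $l=0,1,\dots,\lceil\lg N\rceil$, let $S_l$ be a $2^l$-fine cut set.  For
Theorem~\ref{main}, it is the output of Load-Greedy with block size~$2^l$.
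Identify each node with its preorder number.

\begin{enumerate}
\item Let $A$ list the nodes in preorder, and let $c=\infty$.
\item For $l=0,1,\dots,\lceil\lg N\rceil$: if $\cost(S_l)\leq c/2$, then
  \emph{accept} $S_l$, that is, set $c=\cost(S_l)$ and stably sort the
  nodes in $A$ by their heads in~$S_l$.
\item Return $A$.
\end{enumerate}

The head of a parent never comes later in preorder than the head of its
child, so parents stay ahead of their children in~$A$.  A search therefore
moves only forward in memory.  Its number of block transfers equals the
number of distinct blocks it meets, even if the cache holds a single block.

\subsection{Running Time}\label{time}

Given $S_l$, one traversal finds its cost and all heads, and counting sort
performs the stable sort.  Each of the $\lceil\lg N\rceil+1$ rounds thus
takes $O(N)$ time, plus the time to produce~$S_l$.  With Load-Greedy the
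total is $O(N\lg N)$.  Since $S_l$ can be discarded after its round, $O(N)$
space is enough.

\subsection{Expected Block Cost}

\begin{lemma}[Sorting Lemma]\label{sorting}
  Let $1\leq B\leq N$ and $l=\lceil\lg B\rceil$.  The cost of $A$ at block
  size $B$ is at most $12\,\cost(S_l)$.
\end{lemma}

\begin{proof}
  Let $S_k$ be the last set accepted in rounds $0,\dots,l$; there is one
  because $S_0$ is accepted.  Either $k=l$ or $S_l$ was rejected, and in
  both cases $\cost(S_k)\leq2\,\cost(S_l)$.  Let $U$ be the union of the
  sets accepted from round $k$ on.  The cost of a union is at most the sum
  of the costs, so
  \[
    \cost(U)\;\leq\;\bigl(1+\tfrac12+\tfrac14+\cdots\bigr)\,\cost(S_k)
    \;\leq\;4\,\cost(S_l).
  \]

  Put two nodes in the same \emph{group} if they share a head in every set
  accepted from round $k$ on.  The sorts in those rounds amount to a radix
  sort on the tuples of heads, so each group ends up contiguous in~$A$.  A
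  group lies within a piece of $S_k$, so it has at most $2^k<2B$ nodes and
  overlaps at most three blocks.  Finally, a node outside $U$ is in the
  same group as its parent.  Hence $\pi$ meets at most $|U\cap\pi|$ groups
  and at most $3\,|U\cap\pi|$ blocks.  The cost of $A$ is at most
  $3\,\cost(U)\leq12\,\cost(S_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let $l=\lceil\lg B\rceil$.  A layout with block size $B$ is also a
  layout with block size $2^l$, so $\opt(2^l)\leq\opt(B)$.  By
  Lemmas~\ref{sorting} and~\ref{greedy}, the cost of $A$ is at most
  $12\,\cost(S_l)\leq24\,\opt(2^l)\leq24\,\opt(B)$.  Section~\ref{time}
  gives the running time.
\end{proof}

\subsection{Other Black Boxes and the Maximum Block Cost}

The blocks of a convex layout are the pieces of its set of entries, so a
convex layout can be handed to Halve-and-Sort as it is.  To admit every
black box, we need to deal with disconnected blocks as well.  We assume
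that a layout is reported by labeling each node with a block number between
$1$ and~$N$.

\begin{lemma}[Conversion Lemma]\label{conversion}
  From any layout with block size $B$ and entries $F$, we can compute in
  $O(N)$ time a $B$-fine cut set $S$ such that $|S\cap P|\leq2\,|F\cap P|$
  for every root-to-leaf path~$P$.
\end{lemma}

\begin{proof}
  Find $F$ by a depth-first search that counts, for each block, its nodes
  on the current path.  Start with $S=F$ and visit the nodes in postorder.
  At $v$, let $s(v)$ be $1$ plus the sum of $s(w)$ over the children
  $w\notin S$; this counts the nodes of $v$'s subtree in $v$'s piece.  If
  $s(v)>B$, call $v$ \emph{full}, add all its children to $S$, and reset
  $s(v)=1$.  This takes linear time, and the result is $B$-fine.

  Each full node $v$ cuts off at least $B$ nodes from its piece, and no
  node is cut off twice.  If $v$ cuts off $x$, then $(v,x]$ contains no
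  entry, so $t(x)$ is an ancestor of $v$ and every path through $v$ meets
  the block of~$x$.  The blocks met by $P$ hold at most $B\,|F\cap P|$
  nodes, so $P$ has at most $|F\cap P|$ full nodes.  Each of them adds at
  most one node of $P$ to~$S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blackbox}]
  For the maximum block cost, redefine $\cost(S)$ as the maximum of
  $|S\cap P|$ over root-to-leaf paths $P$, and $\opt(B)$ as the least
  maximum block cost.  Lemma~\ref{sorting} keeps its proof: the cost of a
  union is still at most the sum of the costs, and the bound of
  $3\,|U\cap P|$ blocks holds for each path separately.

  For either objective, run the black box with block size $2^l$ and let
  $S_l$ be the cut set from Lemma~\ref{conversion}.  Then
  $\cost(S_l)\leq2\alpha\,\opt(2^l)$.  If the layout is convex, take
  $S_l=F$ instead and save the factor of~$2$.  Lemma~\ref{sorting},
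  together with $\opt(2^l)\leq\opt(B)$ for $l=\lceil\lg B\rceil$, gives the
  stated factors.  Round $l$ takes $T(N,2^l)+O(N)=O(T(N,2^l))$ time.
\end{proof}

In particular, Clark and Munro's algorithm~\cite{CM96} finds a layout of
least maximum block cost for a given $B$ in $O(N)$ time.  Using it as the
black box, as in~\cite{ABD02}, gives $O(N\lg N)$ time for that objective
too.

\section{Conclusion}

A cache-oblivious layout within a constant factor of optimal needs only one
top-down pass and at most one counting sort for each power of two.  The
reason is that a sum of reciprocal probabilities along a random path
measures both the size of a block that we build and the space that an
optimal layout has to pay for.

Two questions remain.  The first is whether the total time can be brought
down to $O(N)$.  The second, raised in~\cite{ABD02}, is how to maintain a
layout as the tree or the distribution changes.  It may help there that
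Load-Greedy decides each node from the probabilities of its ancestors alone.

\end{document}
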